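\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{result}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Codim}{Codim}
\DeclareMathOperator{\Soc}{Soc}
\DeclareMathOperator{\Top}{Top}
\newcommand{\dimv}{\operatorname{\underline{dim}}}
\newcommand{\D}{\mathcal D}
\newcommand{\cO}{\mathcal O}
\newcommand{\cK}{\mathcal K}
\newcommand{\z}{\mathbf z}

\title{On minimal disjoint degenerations of modules over algebras of Euclidean and tubular type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bongartz, Frank and Wolters proved that a minimal disjoint degeneration of representations of a tame quiver has codimension at most two. We give an exact formula for the codimension, valid over every algebra that is derived equivalent to a tame path algebra or to a tubular algebra. The bound two holds for all of these algebras except the tubular algebras themselves. Over a tubular algebra every positive integer occurs, and the largest codimension in dimension at most $d$ has order $\log d$. In particular, tameness does not bound the codimension.
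\end{abstract}

\section*{Introduction}

Let $A$ be a finite dimensional algebra over an algebraically closed field $k$ of any characteristic. The group $GL_d$ acts on the variety of $A$-module structures on $k^d$, with one orbit for each isomorphism class. We write $M\le N$, and call $N$ a degeneration of $M$, if the orbit of $N$ lies in the closure of the orbit of $M$. With the abbreviations $[X,Y]=\dim\Hom(X,Y)$ and $[X,Y]^1=\dim\Ext^1(X,Y)$, the codimension is $\Codim(N,M)=[N,N]-[M,M]$. A proper degeneration is \emph{minimal} if no module lies strictly between $M$ and $N$, and \emph{disjoint} if $M$ and $N$ have no common non-zero direct summand.

Over a Dynkin or Euclidean quiver, every minimal disjoint degeneration is a \emph{building bloc} \cite{B,Z}. This means a minimal degeneration $M<U\oplus V$ given by an exact sequence $0\to U\to M\to V\to0$ with $U$ and $V$ indecomposable. After computer-aided work in special cases \cite{BF}, Bongartz, Frank and Wolters \cite{BFW} showed that these have codimension at most two. They extended the bound to tame concealed algebras and showed that there is no bound for wild quivers (see also \cite{O}). For path algebras, bounded codimension is thus equivalent to tameness, and one may ask how far this persists.

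Let $\cK$ be the class of algebras derived equivalent to a tubular algebra or to the path algebra of a connected Dynkin or Euclidean quiver without oriented cycles. We speak of tubular, Dynkin and Euclidean \emph{type}. The class contains all iterated tilted algebras of Dynkin or Euclidean type, and also many algebras of tubular type that are not tubular. Let $\kappa_A(d)$ be the largest codimension of a minimal disjoint degeneration of modules of dimension at most $d$. We prove the following.

\begin{result}\label{T1}
Let $A$ belong to $\cK$.
\begin{enumerate}
\item[(a)] If $A$ is not a tubular algebra, every minimal disjoint degeneration has codimension at most two.
\item[(b)] If $A$ is a tubular algebra, every positive integer is the codimension of a minimal disjoint degeneration. There are constants $0<\alpha<\beta$ such that $\alpha\log d\le\kappa_A(d)\le\beta\log d$ for all large $d$.
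\end{enumerate}
\end{result}

Tubular algebras are tame \cite{R}. We know of no earlier example of a tame algebra with unbounded codimensions.

The upper bounds come from an exact formula. Over an algebra in $\cK$, minimal disjoint degenerations are again building blocs. Each indecomposable $X$ has a real \emph{phase} $\phi(X)$, given by its slope or by its position in the Auslander--Reiten quiver of the derived category. A building bloc satisfies $\phi(U)\le\phi(V)$. If equality holds, then $U$ and $V$ lie in one tube and the codimension is known (lemma \ref{tube}). Otherwise we sort the summands of $M$ by phase:
\[
M=M_0\oplus M_1\oplus\dots\oplus M_{r+1},\qquad \phi(V)=s_0>s_1>\dots>s_{r+1}=\phi(U).
\]
Here all indecomposable summands of $M_i$ have phase $s_i$, and only $M_0$ and $M_{r+1}$ may be zero. Put
\[
c_i=\dimv V-\dimv(M_0\oplus\dots\oplus M_i)\qquad(0\le i\le r).
\]
Let $\langle-,-\rangle$ be the Euler form and $q$ its quadratic form.

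\begin{result}\label{T2}
Let $A$ belong to $\cK$, and let $M<U\oplus V$ be a building bloc with $\phi(U)<\phi(V)$. Then $q(c_i)\in\{0,1\}$ for all $i$, and
\[
\Codim(U\oplus V,M)=1+\nu-\lambda .
\]
Here $\nu$ is the number of indices $i$ with $q(c_i)=0$, and $\lambda$ is the number of indices $i\ge1$ with $q(c_{i-1})=q(c_i)=0$ and $[M_i,M_i]=\langle\dimv M_i,c_{i-1}\rangle$. If $A$ is not a tubular algebra, then $\nu\le1$ and $\lambda=0$.
\end{result}

For a Euclidean quiver with null root $\delta$, such a bloc therefore has codimension two exactly when some $c_i$ equals $\pm\delta$. Both assertions of the main theorem of \cite{BFW} follow, without the tables used there.

Section \ref{basics} collects the facts we need. In section \ref{chain} we factor the extension class of a building bloc through a chain of bricks. This is a derived version of the division by directed summands in \cite{BF} and \cite[section 2.1]{BFW}. Degenerations in the derived category of a Dynkin quiver have also been studied in \cite{CY}. Section \ref{codim} proves theorem \ref{T2} and theorem \ref{T1}(a), and section \ref{tubular} proves theorem \ref{T1}(b). Section \ref{remarks} compares these results with the wild case and says what remains open.

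\section{Basic facts and notations}\label{basics}

Until the end of section \ref{tubular}, $A$ belongs to $\cK$ and is not simple.

\subsection{Phases}

Let $\D=D^b(\operatorname{mod}A)$. The modules are the objects $X$ with $\Hom(A,X[n])=0$ for $n\ne0$. The algebra $A$ has finite global dimension, $q$ is positive semi-definite, and Serre duality gives $[X,Y]^1=[Y,\tau X]$. We apply the Euler form to objects as well as to their classes. The \emph{fibre} of a morphism is its cone shifted by $-1$. A \emph{brick} is an object with endomorphism ring $k$.

In Dynkin type, label the vertices of the Auslander--Reiten quiver of $\D$ by integers that increase by one along each arrow. Let $\phi$ be this label divided by the Coxeter number. In the other types we identify $\D$ with $D^b(\operatorname{coh}\mathbb X)$ for a domestic or tubular weighted projective line $\mathbb X$. All indecomposable sheaves are then semistable. For such a sheaf $X$ of slope $\mu$ we put $\phi(X[n])=n+\frac12+\frac1\pi\arctan\mu$, so that torsion sheaves have phase $1$.

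Let $\D_s$ consist of the direct sums of indecomposables of phase $s$. The following facts are standard \cite{H,GL,LM1}.
\begin{enumerate}
\item[(F1)] For indecomposables, $\phi(X[1])=\phi(X)+1$, and $\Hom(X,Y)\ne0$ implies $\phi(X)\le\phi(Y)\le\phi(X)+1$.
\item[(F2)] Each $\D_s$ is an abelian length category, closed under extensions. The cone of a morphism $f$ in $\D_s$ is $\operatorname{Coker}f\oplus(\operatorname{Ker}f)[1]$. Either $\D_s$ is semisimple, or it is a $\mathbb P^1$-family of pairwise orthogonal tubes, almost all homogeneous. In the second case we call $s$ \emph{regular}. There is no regular phase in Dynkin type. In Euclidean type the regular phases are the integers. In tubular type all phases are regular, and they are dense in $\mathbb R$.
\item[(F3)] In a tube of period $p$, the simples have linearly independent classes and the indecomposables are uniserial. The bricks are those of length at most $p$. For indecomposables, $[X,Y]$ is the minimum of the multiplicity of $\Soc Y$ in $X$ and that of $\Top X$ in $Y$. It equals the first number if $l(X)\le l(Y)$, and the second if $l(X)\ge l(Y)$.
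\item[(F4)] A brick $X$ has $[X,X]^1=1-q(X)\in\{0,1\}$. It is \emph{isotropic}, meaning $q(X)=0$, exactly if it lies in a tube and its length is the period. All isotropic bricks of phase $s$ have the same class $h$. For indecomposable $Y$, the number $\langle h,Y\rangle=-\langle Y,h\rangle$ vanishes if and only if $\phi(Y)-s\in\mathbb Z$.
\end{enumerate}
Write $X\succ Y$ if every indecomposable summand of $X$ has larger phase than every indecomposable summand of $Y$. In that case $\Hom(X[n],Y)=0=\Hom(Y,X[n+1])$ for all $n\ge0$. The octahedral axiom and the long exact sequences therefore give the next lemma.

\begin{lemma}\label{easy}
Let $f:C\to C'$ and $f':C'\to C''$ have fibres $F$ and $F'$.
\begin{enumerate}
\item[(a)] If $F\succ F'$, then $f'f$ has fibre $F\oplus F'$.
\item[(b)] The map $\Hom(X,f)$ is surjective if $F\succ X$, and injective if $X\succ F$.
\end{enumerate}
\end{lemma}

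In tubular type we need more. Let $p\in\{2,3,4,6\}$ be the least common multiple of the weights. Let $\z(X)=(\operatorname{rk}X,\deg X)\in\mathbb Z^2$, and let $\wedge$ be the determinant on $\mathbb Z^2$. Then, by \cite{GL,LM1,LM2}:
\begin{enumerate}
\item[(F5)] The tubular algebras are exactly the endomorphism algebras of tilting bundles on tubular weighted projective lines.
\item[(F6)] For each phase $s$, some autoequivalence of $\D$ maps $\D_s$ onto the torsion sheaves. The vectors $\z(X)$ for $0\ne X\in\D_s$ are positive multiples of one primitive vector, and isotropic bricks give $p$ times this vector.
\item[(F7)] One has $\sum_{j=0}^{p-1}\langle\tau^jX,Y\rangle=\z(X)\wedge\z(Y)$. For indecomposables with $\phi(X)<\phi(Y)<\phi(X)+1$ this number is positive.
\end{enumerate}
In tubular type all autoequivalences preserve the order of the phases. Indeed, by (F1), (F2) and (F4), $\phi(X)<\phi(Y)$ holds exactly if there is a chain of non-zero maps between indecomposables from $X$ to $Y$, but none back.

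\subsection{Degenerations and extensions}

If $M\le N$, then $[X,M]\le[X,N]$ and $[M,X]\le[N,X]$ for all modules $X$. Let $U,V$ be modules and $N=U\oplus V$. For $\eta\in\Ext^1(V,U)=\Hom(V,U[1])$, let $M(\eta)$ be the middle term, that is, the fibre of $\eta$. For a module $X$, let $\rho_\eta(X)$ and $\rho^*_\eta(X)$ be the ranks of $\Hom(X,\eta)$ and $\Hom(\eta,X[1])$. Then
\[
\rho_\eta(X)=[X,N]-[X,M(\eta)],\qquad \rho^*_\eta(X)=[N,X]-[M(\eta),X].
\]
In particular, $M(\eta)\cong N$ only for $\eta=0$, and
\begin{equation}\label{cod}
\Codim(N,M(\eta))=\rho^*_\eta(U)+\rho^*_\eta(V)+\rho_\eta(M(\eta)).
\end{equation}
A linear choice of cocycles makes $\eta\mapsto M(\eta)$ a morphism to the module variety, and $M(\eta)\le N$ for all $\eta$. Hence, if $M<N$ is minimal,
\begin{equation}\label{closed}
\{\eta\mid M(\eta)\cong M\}\cup\{0\}\ \text{ is closed in }\Ext^1(V,U).
\end{equation}

Part (a) of the next proposition is known for tame quasi-tilted algebras \cite{SZ}. The implication from (a) to (b) goes back to \cite{B,Z}. We include short proofs.

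\begin{proposition}\label{blocs}
\begin{enumerate}
\item[(a)] There is no proper degeneration to an indecomposable module.
\item[(b)] A minimal degeneration $M<N$ is a building bloc if it is disjoint, or if $N$ is a sum of two indecomposables.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) Let $M\le N$ with $N$ indecomposable. Each indecomposable summand of $M$ has non-zero maps to and from $N$, so it has the same phase as $N$. If this phase is not regular, then $M\cong N$. Otherwise $M$ lies in the tube of $N$ and has the same composition factors. Let $p$ be the period and $l=l(N)$, so that $[N,N]=\lceil l/p\rceil$. If $M$ is indecomposable, then $[M,M]=[N,N]$. If not, a longest summand $X$ has $[M,X]\ge\lfloor l/p\rfloor$ by (F3), so $[M,M]\ge\lfloor l/p\rfloor+1\ge[N,N]$. In both cases the codimension is zero.

(b) By (a), $N=N_1\oplus N_2$ with non-zero summands. In the second case both are indecomposable. Let $k^*\subset GL_d$ act by scalars on $N_2$. In the ambient space of matrix tuples, choose a $k^*$-stable complement $W=W_{-1}\oplus W_0\oplus W_1$ to the space of coboundaries of $N$. The action map on $GL_d\times(N+W)$ is smooth at $(1,N)$. So $N$ lies in the closure of the set of points of $N+W$ isomorphic to $M$. Let $\Sigma$ be an irreducible component of this closure through $N$.

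Suppose that $k^*$ acts trivially on $\Sigma$. Then the points of $\Sigma$ are direct sums, and $M$ has only finitely many decompositions up to isomorphism. Hence $M\cong L_1\oplus L_2$ with $L_i\le N_i$. If the degeneration is disjoint, then $M<N_1\oplus L_2<N$, contrary to minimality. If both $N_i$ are indecomposable, we contradict (a).

So the action is non-trivial, and all fibres of $\Sigma\to\Sigma/\!\!/k^*$ have positive dimension. The fibre through $N$ contains a point $N+w$ with $0\ne w\in W_{\pm1}$. This point is a non-split extension of one $N_i$ by the other, so it is isomorphic to $M$ by minimality.

Write this extension as $\epsilon\in\Ext^1(V,U)$. It remains to see that $U$ and $V$ are indecomposable in the disjoint case. Suppose $U=U_1\oplus U_2$ and $\epsilon=(\epsilon_1,\epsilon_2)$ with $\epsilon_1\ne0$. The classes $(\epsilon_1,t\epsilon_2)$ with $t\neq0$ have middle term $M$. By (\ref{closed}) so does $(\epsilon_1,0)$. Thus $U_2$ is a summand of $M$, whence $U_2=0$. The argument for $V$ is dual.
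\end{proof}

For a building bloc with class $\epsilon:V\to U[1]$, (F1) gives $\phi(U)\le\phi(V)\le\phi(U)+1$. Each indecomposable summand of $M$ has non-zero maps to and from $U\oplus V$, so its phase lies in $[\phi(U),\phi(V)]$. This justifies the notation of the introduction.

\section{The reduction technique}\label{chain}

Fix a building bloc with class $\epsilon$ and $\phi(U)<\phi(V)$.

\subsection{The chain of bricks}

For $-1\le i\le r+1$, let $C_i$ be the cone of the restriction of $M\to V$ to $M_0\oplus\dots\oplus M_i$. Thus $C_{-1}=V$ and $C_{r+1}=U[1]$, and $C_i$ has class $c_i$ for $0\le i\le r$. The octahedral axiom gives triangles
\[
M_i\longrightarrow C_{i-1}\stackrel{f_i}{\longrightarrow}C_i\longrightarrow M_i[1]
\qquad\text{with}\qquad \epsilon=f_{r+1}\cdots f_1f_0 .
\]
By lemma \ref{easy}(a), the composite $C_a\to C_b$ has fibre $M_{a+1}\oplus\dots\oplus M_b$. Property (\ref{closed}) passes to the pieces of this chain.

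\begin{lemma}\label{pieces}
Let $0\le a\le b\le r$ and $F=M_{a+1}\oplus\dots\oplus M_b$. Let $Z_{ab}\subset\Hom(C_a,C_b)$ be the set of morphisms with fibre isomorphic to $F$. Then $Z_{ab}\cup\{0\}$ is closed.
\end{lemma}

\begin{proof}
Let $f':V\to C_a$ and $f'':C_b\to U[1]$ be the composites in the chain, with fibres $M'$ and $M''$. Then $M=M'\oplus F\oplus M''$, and
\[
M'\succ F\oplus M''\oplus U,\qquad V\oplus M'\oplus F\succ M''.
\]
The triangles for $C_a\to U[1]$, $C_b\to U[1]$ and $V\to C_b$ therefore give
\begin{equation}\label{van}
\Hom(M'[1],C_a)=\Hom(M'[1],C_b)=\Hom(C_b,M'')=0 .
\end{equation}

The linear map $g\mapsto\epsilon_g=f''gf'$ is injective. Indeed, $\epsilon_g=0$ gives $gf'=0$ because $V\succ M''$. Then $g$ factors through $M'[1]$, so $g=0$ by (\ref{van}).

By (\ref{closed}) it now suffices to show that $g\in Z_{ab}$ if and only if $M(\epsilon_g)\cong M$. One direction is lemma \ref{easy}(a). For the other, assume $M(\epsilon_g)\cong M$, and let $G$ be the fibre of $f''g$. There is a triangle
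\[
M'\stackrel{j}{\longrightarrow}M\longrightarrow G\longrightarrow M'[1]
\]
such that $M'\to V$ factors through $j$. If $e\in\End(M')$ satisfies $je=0$, then $e$ factors through $C_a[-1]$, so $e=0$ by (\ref{van}). Since $M'\succ F\oplus M''$, the only non-zero component of $j$ lies in $\End(M')$. It is not a left zero divisor, so it is invertible. Hence $G\cong F\oplus M''$.

Next, there is a triangle whose first term is the fibre of $g$ and whose second map is $j':G\to M''$, such that $U\to M''$ factors through $j'$. If $e\in\End(M'')$ satisfies $ej'=0$, then $e$ factors through $C_b$, so $e=0$ by (\ref{van}). Since $F\succ M''$, the same reasoning shows that $j'$ is a split epimorphism with kernel $F$. Thus $g\in Z_{ab}$.
\end{proof}

\begin{corollary}\label{bricks}
For $0\le i\le r$, the object $C_i$ is a brick and $\phi(V)\le\phi(C_i)\le\phi(U)+1$. For $1\le i\le r$, the phases of $C_{i-1}$ and $C_i$ lie strictly between $s_i$ and $s_i+1$.
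\end{corollary}

\begin{proof}
The set $Z_{ii}=\Aut(C_i)$ is dense in $\End(C_i)$. By the lemma, all non-zero endomorphisms are therefore invertible. As $\epsilon\ne0$ factors through $C_i$, this object is non-zero and (F1) gives the inequalities.
\end{proof}

\subsection{A single step}

The next lemma uses a determinantal semi-invariant in the sense of Schofield \cite{S}.

\begin{lemma}\label{finite}
For $1\le i\le r$, the set $Z_{i-1,i}$ consists of finitely many morphisms up to scalars.
\end{lemma}

\begin{proof}
We first find an object $X$ with $\Hom(X,M_i[n])=0$ for all $n$ and $\Hom(X,C_{i-1})\ne0$.

If $s_i$ is regular, let $X\in\D_{s_i}$ be the simple of a homogeneous tube that contains no summand of $M_i$. By (F4) and corollary \ref{bricks}, $[X,C_{i-1}]=\langle X,C_{i-1}\rangle\ne0$.

Otherwise let $E_1,\dots,E_t$ be the different indecomposable summands of $M_i$. These are simple objects of the semisimple category $\D_{s_i}$. By (F1), $\Hom(C_{i-1},E_j[n])=0$ for $n\ne1$. Let $X$ be the fibre of the universal morphism $C_{i-1}\to\bigoplus_jE_j[1]^{[C_{i-1},E_j]^1}$. Then $\Hom(X,E_j[n])=0$ for all $j$ and $n$. The map $X\to C_{i-1}$ is non-zero, since $\phi(C_{i-1})\ne s_i+1$.

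Every $g\in Z_{i-1,i}$ now induces a bijection $\Hom(X,C_{i-1})\to\Hom(X,C_i)$. So $\det\Hom(X,g)$ is a form of positive degree without zeros on $Z_{i-1,i}$. By lemma \ref{pieces}, the lines in $Z_{i-1,i}$ form a projective variety. A projective variety that misses a hypersurface is finite.
\end{proof}

We also need a standard estimate from deformation theory.

\begin{lemma}\label{defo}
Let $u_0:X\to Y$ be a morphism in $\D$ whose cone $C$ is a brick. Then the morphisms $X\to Y$ with cone isomorphic to $C$ contain a locally closed subset of $\Hom(X,Y)$ of codimension at most $e=[C,C]^1$.
\end{lemma}

\begin{proof}
Represent $X$ and $Y$ by bounded complexes of projectives, and choose chain maps linearly in $u\in\Hom(X,Y)$. The cones $C(u)$ form an algebraic family of complexes, and $\Hom^\bullet(C(u_0),C(u))$ is a bounded complex of free modules over the coordinate ring of $\Hom(X,Y)$.

Near $u_0$, split off a contractible summand so that the remaining differentials vanish at $u_0$. By (F1), $\Hom(C,C[n])=0$ for $n\ne0,1$. So what remains has rank $1$ in degree $0$, rank $e$ in degree $1$, and no other terms. Its differential vanishes on a set of codimension at most $e$ through $u_0$. On this set we obtain an algebraic family of chain maps $C(u_0)\to C(u)$. The member at $u_0$ is a non-zero endomorphism of a brick, hence a quasi-isomorphism. This remains true near $u_0$.
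\end{proof}

\section{The codimension of the building blocs}\label{codim}

\subsection{$U$ and $V$ in one tube}

This case is due to Kempken \cite{K}. We use the version in \cite{BFW}.

\begin{lemma}\label{tube}
A building bloc with $\phi(U)=\phi(V)$ lies in one tube. Its codimension is two if $l(U)\ge l(V)$ and $\Top U\cong\Top V$, or if $l(U)<l(V)$ and $\Soc U\cong\Soc V$. Otherwise it is one.
\end{lemma}

\begin{proof}
The first assertion follows from (F2). By \cite[lemma 3.1]{BFW}, the middle terms $L$ of the non-split extensions of $V$ by $U$ in a tube form a chain, and for the most degenerate one $[U\oplus V,U\oplus V]-[L,L]$ has the stated value.

We must identify this middle term with $M$. The space $\Hom(U,\tau V)$ is a cyclic module over $\End(U)\cong k[t]/(t^m)$. So its dual $\Ext^1(V,U)$ is uniserial. A generator $\eta_0$ of its socle lies in $\End(U)\eta=\overline{\Aut(U)\eta}$ for every $\eta\ne0$. Hence $M(\eta)\le M(\eta_0)$ for all $\eta\ne0$, and $M\cong M(\eta_0)$ by minimality.
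\end{proof}

For the rest of this section we keep the notation of section \ref{chain} and write $\rho,\rho^*$ for $\rho_\epsilon,\rho^*_\epsilon$. We evaluate the terms of (\ref{cod}).

\subsection{The two ends of the chain}

\begin{lemma}\label{ends}
The object $C_0$ is a quotient of $V$ in $\D_{s_0}$, and $C_r[-1]$ is a subobject of $U$ in $\D_{s_{r+1}}$. Moreover,
\[
\rho^*(U)=1,\qquad\rho^*(V)=[C_0,C_0]^1,\qquad\rho(M_0)=\rho(M_{r+1})=0 .
\]
\end{lemma}

\begin{proof}
The cone $C_0$ of $M_0\to V$ is indecomposable, and its phase is at most $\phi(U)+1<s_0+1$. By (F2), the map $M_0\to V$ is therefore a monomorphism in $\D_{s_0}$ with cokernel $C_0\ne0$. Dually, with $U'=C_r[-1]\ne0$, there is an exact sequence
\begin{equation}\label{U}
0\to U'\to U\to M_{r+1}\to0
\end{equation}
in $\D_{s_{r+1}}$. If $M_0\ne0$ then $V$ lies in a tube, and if $M_{r+1}\ne0$ then $U$ does. In any case $U$ and $V$ are uniserial.

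Every map $M_0\to V$ lands in $M_0$, by length. Hence $\rho(M_0)=0$. Likewise $[U',U]=[U',U']=1$. Since $\epsilon$ factors through $U'[1]\to U[1]$, we get $\rho^*(U)=1$.

Suppose $M_{r+1}\ne0$. As $U'$ is a brick, (F3) gives $[M_{r+1},U']^1=[U',\tau M_{r+1}]\le1$. So $\Ext^1(M_{r+1},U')$ is spanned by the class of (\ref{U}). This class maps to zero in $\Ext^1(M_{r+1},U)$, and so $\rho(M_{r+1})=0$.

Finally, $\Hom(\epsilon,V[1])$ is the composite
\[
\Hom(U[1],V[1])\longrightarrow\Ext^1(C_0,V)\longrightarrow\Ext^1(V,V).
\]
The first map is surjective, because $V\succ M_1\oplus\dots\oplus M_{r+1}$. If $M_0=0$, we are done. Otherwise (F3) gives $[V,V]=[M_0,V]+[C_0,V]$. So $\Hom(V,V)\to\Hom(M_0,V)$ is surjective, and the second map is injective. Using (F3) and $\Top V=\Top C_0$, we obtain
\[
\rho^*(V)=[V,\tau C_0]=[C_0,\tau C_0]=[C_0,C_0]^1 .\qedhere
\]
\end{proof}

\subsection{The inner steps}

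\begin{lemma}\label{inner}
For $1\le i\le r$ we have
\[
\rho(M_i)=\langle M_i,C_{i-1}\rangle-[M_i,M_i]\le[C_i,C_i]^1 .
\]
Equality holds if $[C_{i-1},C_{i-1}]^1=0$.
\end{lemma}

\begin{proof}
By lemma \ref{easy}(b), $\rho(M_i)$ is the rank of $\Hom(M_i,f_i)$. By corollary \ref{bricks}, $\Hom(M_i,C_i[-1])=0$ and $\langle M_i,C_{i-1}\rangle=[M_i,C_{i-1}]$. This gives the first equation.

Let $\Omega$ be the set of all $u:M_i\to C_{i-1}$ with cone isomorphic to $C_i$. Each $u\in\Omega$ is the fibre map of some $g\in Z_{i-1,i}$. The fibre maps of proportional morphisms differ by an automorphism of $M_i$. By lemma \ref{finite}, $\Omega$ is thus a finite union of orbits of $\Aut(M_i)$. Lemma \ref{defo} now gives
\[
[M_i,C_{i-1}]-[C_i,C_i]^1\le\dim\Omega\le[M_i,M_i].
\]

Suppose $[C_{i-1},C_{i-1}]^1=0$, and let $w:C_i\to M_i[1]$ be the connecting map. Then $u\mapsto u[1]\circ w$ maps $\Hom(M_i,C_{i-1})$ onto $\Hom(C_i,C_{i-1}[1])$. Composition with $f_i[1]$ maps the latter space onto $\Hom(C_i,C_i[1])$, because $\Hom(C_i,M_i[2])=0$ by corollary \ref{bricks} and (F1). The composite of these two surjections sends $u$ to $(f_iu)[1]\circ w$, so it factors through $\Hom(M_i,f_i)$. Hence $\rho(M_i)\ge[C_i,C_i]^1$.
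\end{proof}

\subsection{Two isotropic bricks in the chain}

\begin{proposition}\label{two}
If two of the bricks $C_0,\dots,C_r$ are isotropic, then $A$ is a tubular algebra.
\end{proposition}

\begin{proof}
For $0\le i\le r$, let $I_i=[s_i-1,s_{i+1}]$. These intervals have length less than one. They all contain $J=[\phi(V)-1,\phi(U)]$, and $J$ contains all the numbers $\phi(C_i)-1$. We claim that for every indecomposable projective module $P$,
\begin{equation}\label{proj}
\langle P,C_i\rangle\ne0\quad\Longrightarrow\quad\phi(P)\in I_i .
\end{equation}
Put $M'=M_0\oplus\dots\oplus M_i$ and $M''=M_{i+1}\oplus\dots\oplus M_{r+1}$. Then $C_i$ is the cone of both module homomorphisms $M'\to V$ and $U\to M''$. So its cohomology lies in degrees $0$ and $-1$.
\begin{itemize}
\item If $\Hom(P,C_i)\ne0$, then $P$ has non-zero maps to $V$ and to $M''$. Hence $\phi(V)-1\le\phi(P)\le s_{i+1}$.
\item If $\Hom(P,C_i[-1])\ne0$, then $P$ has non-zero maps to $M'$ and to $U$. Hence $s_i-1\le\phi(P)\le\phi(U)$.
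\end{itemize}
This proves (\ref{proj}).

Now let $C_i$ and $C_j$ be isotropic, with $i<j$. Their classes differ by the dimension vector of a non-zero module. By (F4) their phases are different. They are even incongruent modulo $\mathbb Z$, because $J$ has length less than one. By (F2), the type of $A$ is tubular.

We show that $\phi(P)\in I_i$ for every indecomposable projective $P$. By (\ref{proj}) we may assume $\langle P,C_i\rangle=0$. Then (F4) gives $\phi(P)\equiv\phi(C_i)$ modulo $\mathbb Z$, and therefore $\langle P,C_j\rangle\ne0$. So $\phi(P)\in I_j$. The only number in $I_j$ congruent to $\phi(C_i)$ is $\phi(C_i)-1$, and this number lies in $J\subset I_i$.

Choose a phase $s$ with $s_{i+1}<s<s_i$. All summands of the tilting object $A$ have phases in the open interval $(s-1,s)$. The autoequivalence in (F6) therefore maps $A$ to a tilting bundle, and $A$ is tubular by (F5).
\end{proof}

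\begin{proof}[Proof of theorem \ref{T2} and theorem \ref{T1}(a)]
By corollary \ref{bricks} and (F4), $[C_i,C_i]^1=1-q(c_i)\in\{0,1\}$. Formula (\ref{cod}) and lemma \ref{ends} give
\[
\Codim(U\oplus V,M)=1+(1-q(c_0))+\sum_{i=1}^r\rho(M_i).
\]
By lemma \ref{inner}, $\rho(M_i)=1-q(c_i)$, except for the indices counted by $\lambda$. For these, $\rho(M_i)=0$ and $1-q(c_i)=1$. This proves the formula. If $A$ is not tubular, proposition \ref{two} gives $\nu\le1$, and hence $\lambda=0$. Theorem \ref{T1}(a) follows with proposition \ref{blocs} and lemma \ref{tube}.
\end{proof}

For a Euclidean quiver, we can place the preprojective, regular and preinjective indecomposables at phases in $(0,1)$, $\{1\}$ and $(1,2)$. If $U$ is preprojective and $V$ is preinjective, all $\phi(C_i)$ lie in $(1,2)$ by corollary \ref{bricks}. Then $\nu=0$ and the codimension is one, as in \cite{BFW}.

\section{The building blocs over a tubular algebra}\label{tubular}

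In this section $A$ is tubular. By (F5), the object $A$ of $\D$ may be taken to be a tilting bundle. After twisting by a line bundle, we may assume that all its summands have negative slope. Then every indecomposable bundle of non-negative slope is an $A$-module.

\subsection{Blocs of arbitrary codimension}

Let $\vec c$ be the canonical element, and write $\cO(m)$ for $\cO(m\vec c)$. This line bundle has degree $mp$. The $\cO(m)$ generate a full triangulated subcategory equivalent to $D^b(\operatorname{coh}\mathbb P^1)$. In it we read off the following.
\begin{itemize}
\item[$(*)$] We have $[\cO(2),\cO(3)]=2$. The cone $H$ of any non-zero map $\cO(2)\to\cO(3)$ satisfies $[\cO(1),H]=1$. The cone of a non-zero map $\cO(1)\to H$ is $\cO[1]$.
\end{itemize}
We join many copies of this configuration by means of an autoequivalence.

Let $S$ be the simple of a homogeneous tube of slope zero. Then $\z(S)=(p,0)$ and $\tau S\cong S$, so $S$ is spherical. Hence there is an autoequivalence $\Theta$, the inverse twist along $S$ \cite{ST} (compare the tubular mutations of \cite{LM1}), with triangles
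\[
\Theta X\longrightarrow X\longrightarrow\operatorname{RHom}(X,S)^*\otimes S\longrightarrow\Theta X[1].
\]
Since $\cO$ lies in a different tube of slope zero, $\Theta\cO\cong\cO$.

For $m>0$, (F1) and (F7) show that $\operatorname{RHom}(\cO(-m),S)=k^{mp}$, in degree zero. A non-zero map from a line bundle to a bundle is injective. So $\Theta(\cO(-m))[1]$ is the cokernel of $\cO(-m)\to S^{mp}$. It is an indecomposable sheaf of rank $mp^2-1$ and degree $mp$. Its slope therefore lies strictly between $0$ and $p$.

Define the autoequivalence $\Phi$ by $\Phi X=\Theta(X(-3))[1]$. We have shown that
\begin{equation}\label{Phi}
\Phi\cO(3)\cong\cO[1],\qquad\cO(1)\succ\Phi\cO(2),\qquad\Phi\cO\succ\cO .
\end{equation}
Fix $n\ge1$. Put $V_j=\Phi^j\cO(3)$, $X_j=\Phi^j\cO(2)$ and $Y_j=\Phi^j\cO(1)$, and set
\[
V=V_0,\qquad U=V_n[-1]=\Phi^{n-1}\cO,\qquad M=\bigoplus_{j=0}^{n-1}(X_j\oplus Y_j).
\]
Since $\Phi$ preserves the order of the phases, (\ref{Phi}) gives
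\[
V\succ X_0\succ Y_0\succ X_1\succ\dots\succ X_{n-1}\succ Y_{n-1}\succ U,\qquad\phi(U)\ge\phi(\cO).
\]
All these objects are therefore bundles of non-negative slope, hence modules. They are bricks without self-extensions, being images of line bundles.

\begin{proposition}\label{large}
The modules just defined form a minimal disjoint degeneration $M<U\oplus V$ of codimension $n+1$.
\end{proposition}

\begin{proof}
Applying $\Phi^j$ to $(*)$ gives morphisms $V_j\to H_j\to V_{j+1}$ with fibres $X_j$ and $Y_j$. By lemma \ref{easy}(a), the composite $\epsilon:V\to U[1]$ of all these morphisms has fibre $M$. So $M<U\oplus V$, and this degeneration is disjoint.

By lemma \ref{easy}(b), $\rho_\epsilon(X_j)$ is the rank of $\Hom(X_j,V_j)\to\Hom(X_j,H_j)$. By $(*)$ this rank is one. In the same way, $\rho_\epsilon(Y_j)=0$. Also $\rho^*_\epsilon(U)=1$ and $\rho^*_\epsilon(V)=0$. By (\ref{cod}) the codimension is $n+1$.

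To prove minimality, choose $L$ with $M\le L<U\oplus V$ such that $L<U\oplus V$ is minimal. We have to show $L\cong M$. Since $\Ext^1(U,V)=0$, proposition \ref{blocs} gives $L\cong M(\eta)$ for some $0\ne\eta\in\Ext^1(V,U)$. From $M\le L$ we get $\rho_\eta\le\rho_\epsilon$. In particular,
\[
\rho_\eta(X_j)\le1,\qquad\rho_\eta(Y_j)=0 .
\]

We show by induction on $j\le n$ that $\eta=gf$ for some $f:V\to V_j$ with fibre $\bigoplus_{i<j}(X_i\oplus Y_i)$. For $j=0$ take the identity. Suppose this holds for some $j<n$. The map $\Hom(X_j,f)$ is surjective by lemma \ref{easy}(b). So $\Hom(X_j,g)$ has rank at most one on a space of dimension two. Hence $g$ kills a non-zero map $X_j\to V_j$, and it factors as $V_j\to H\stackrel{g'}{\to}U[1]$, where $H$ is the cone of that map.

The map $\Hom(Y_j,V)\to\Hom(Y_j,H)$ is again surjective, and $\rho_\eta(Y_j)=0$. So $g'$ kills a non-zero map $Y_j\to H$, whose cone is $V_{j+1}$ by $(*)$. Thus $g'$ factors through $V_{j+1}$. By lemma \ref{easy}(a), the resulting map $V\to V_{j+1}$ has the required fibre.

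For $j=n$, the map $g$ is a non-zero endomorphism of the brick $U[1]$, and $f$ has fibre $M$. Hence $L\cong M$.
\end{proof}

As an example, take the weights $(2,2,2,2)$ and $n=2$. Then $\z(V)=(1,6)$ and $\z(U)=(11,6)$. The summands of $M$ have the vectors $(1,4)$, $(1,2)$, $(3,2)$ and $(7,4)$. One finds $[U\oplus V,U\oplus V]=31$ and $[M,M]=28$.

Codimension one occurs for a non-split extension between two different simple modules. So all positive integers occur. Since $\Phi$ acts linearly on dimension vectors, the module $M$ in proposition \ref{large} has dimension at most $K^n$ for a constant $K>1$. This proves the lower bound in theorem \ref{T1}(b).

\subsection{The logarithmic bound}

Consider any building bloc with $\phi(U)<\phi(V)$. Its codimension is at most $r+2$ by theorem \ref{T2}. In view of lemma \ref{tube}, the following estimate completes the proof of theorem \ref{T1}. Its proof is of the same kind as the usual estimate for the length of a continued fraction.

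\begin{proposition}
If $r\ge1$, then $r\le3+290\ln\big(\z(U)\wedge\z(V)\big)$. In particular, $r=O(\log\dim M)$.
\end{proposition}

\begin{proof}
Put $u=\z(C_r[-1])$, $v=\z(C_0)$ and $D=u\wedge v$. For $1\le i\le r$ write $\z(M_i)=m_iz_i$, with $z_i$ primitive and $m_i\ge1$. Then $u+v=\sum_im_iz_i$. By lemma \ref{ends} and (F7), the integers $a_i=u\wedge z_i$ and $b_i=z_i\wedge v$ are positive. We have
\[
\sum_im_ia_i=\sum_im_ib_i=D,\qquad Dz_i=b_iu+a_iv .
\]
Also $D\le\z(U)\wedge\z(V)$, by lemma \ref{ends} and (F6).

Put $x_i=\sum_{j>i}m_ja_j$ and $y_i=\sum_{j\le i}m_jb_j$. Then $D\,\z(C_i)=x_iv-y_iu$, and so
\begin{equation}\label{ni}
n_i:=z_i\wedge\z(C_{i-1})=\frac{x_{i-1}b_i+y_{i-1}a_i}{D}\ge\frac{x_{i-1}b_i}{D}.
\end{equation}

We first show that $n_i\le72m_i$. The object $M_i$ has length at most $m_i$ in $\D_{s_i}$, so $[M_i,M_i]\le m_i^2$. Lemma \ref{inner} then gives $\langle M_i,C_{i-1}\rangle\le m_i^2+1$. By Serre duality,
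\[
\langle\tau X,Y\rangle-\langle X,Y\rangle=\langle\tau X,Y\rangle+\langle Y,\tau X\rangle\le2\sqrt{q(X)q(Y)},
\]
where the inequality is Cauchy--Schwarz for $q$. Now $q(M_i)=q(c_{i-1}-c_i)\le4$ and $q(C_{i-1})\le1$. Hence $\langle\tau^jM_i,C_{i-1}\rangle\le m_i^2+1+4j$. Summing over $j$ and using (F7), we get
\[
m_in_i\le p(m_i^2+1)+2p(p-1)\le2p^2m_i^2\le72m_i^2 .
\]

Call an index $i$ \emph{large} if $a_ib_i\ge D/2$. For a large index, (\ref{ni}) gives
\[
x_{i-1}-x_i=m_ia_i\ge\frac{n_ia_i}{72}\ge\frac{x_{i-1}}{144}.
\]
Since $D=x_0>x_1>\dots>x_{r-1}\ge1$, there are at most $1+144\ln D$ large indices.

For $1\le i<r$, (F7) gives
\[
a_ib_{i+1}-a_{i+1}b_i=D\,(z_{i+1}\wedge z_i)\ge D .
\]
So the ratios $t_i=a_i/b_i$ decrease, and they lie between $1/D$ and $D$. If neither $i$ nor $i+1$ is large, then
\[
\frac{t_i}{t_{i+1}}=\frac{(a_ib_{i+1})^2}{a_ib_i\cdot a_{i+1}b_{i+1}}>4 .
\]
This can happen at most $\log_2D$ times. Altogether,
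\[
r-1\le2(1+144\ln D)+\log_2D ,
\]
which gives the first assertion. The second follows because rank and degree are linear in the dimension vector.
\end{proof}

\section{Concluding remarks}\label{remarks}

\subsection{Growth and representation type}

Although boundedness of $\kappa_A$ does not characterize tameness, the growth of $\kappa_A$ does so for path algebras and canonical algebras. Call $A$ \emph{strictly wild} if there is a fully faithful functor from the finite dimensional modules over the free algebra $k\langle x,y\rangle$ to $\operatorname{mod}A$, given by a bimodule that is free of finite rank over $k\langle x,y\rangle$.

\begin{proposition}
If $A$ is strictly wild, there is a constant $\gamma>0$ such that $\kappa_A(d)\ge\gamma d^{2/3}$ for all large $d$.
\end{proposition}

\begin{proof}
Let $X,Y$ be bricks with $[X,Y]=[Y,X]=0$ and $n=[X,Y]^1\ge1$. Let $0\to Y^n\to M\to X\to0$ be the universal extension. Divide $M$ by one copy of $Y$ to obtain $V$, and put $N=Y\oplus V$. Both $M$ and $V$ are bricks, $[Y,V]=n-1$ and $[V,Y]=0$. So $M<N$ is disjoint and has codimension $n$.

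To see that it is minimal, let $M\le L\le N$. In the orbit closure of $M$, consider the points $L'$ for which $[Y,L']=n$ and the evaluation map $Y\otimes\Hom(Y,L')\to L'$ is injective. They form an open invariant set that contains $N$, hence also $L$ and $M$. The cokernels form an algebraic family on this set, so $X\le L/Y^n\le X$. Thus $L$ is an extension of $X$ by $Y^n$. The components of its class span a subspace of $\Ext^1(X,Y)$ of codimension $[L,Y]\le[N,Y]=1$. If they span the whole space, then $L\cong M$. Otherwise $[L,L]=n+1=[N,N]$, so $L\cong N$.

Now let $X$ and $Y$ be the images of two non-isomorphic simple $k\langle x,y\rangle$-modules of dimension $m$. The extension space between these simples has dimension $m^2$, and it embeds in $\Ext^1(X,Y)$. So $m^2\le n=O(m^2)$ and $\dim M=O(m^3)$.
\end{proof}

Wild path algebras and wild canonical algebras are strictly wild, and the tame connected ones belong to $\cK$. A connected path algebra or a canonical algebra is therefore tame if and only if $\kappa_A(d)=O(\log d)$.

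\subsection{Algebras outside $\cK$}

Minimal degenerations over a factor algebra remain minimal over the algebra. Hence the codimensions are unbounded for every algebra with a tubular factor algebra.

Our upper bounds use that $q$ is non-negative on the bricks $C_i$, which need not be modules. The proof therefore does not cover tame algebras with indefinite Euler form, such as tame tilted algebras of wild type. We have not been able to decide whether $\kappa_A$ is bounded for every domestic algebra.

\end{document}
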